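# An Itô–Michler theorem for Brauer characters of arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p\ne q$ be primes, and let $G$ be a finite group with no irreducible $p$-Brauer character of degree divisible by $q$. Manz and Wolf proved that if $G$ is $p$-solvable, then a Sylow $q$-subgroup $Q$ is metabelian. We remove the $p$-solvability hypothesis when $p\ge5$ or $q\ge7$, and reduce the other cases to nine questions about five sporadic groups. For all $p$ and $q$ we prove that $Q$ has derived length at most 5, and that the image of $Q'$ lies in the generalized Fitting subgroup of $G/O_p(G)$.

## 1. Introduction

Fix distinct primes $p$ and $q$. We study finite groups $G$ satisfying

> **(H)** $q\nmid\varphi(1)$ for every irreducible $p$-Brauer character $\varphi\in\mathrm{IBr}(G)$.

For ordinary characters, the Itô–Michler theorem says that the corresponding condition forces a Sylow $q$-subgroup $Q$ to be normal and abelian. The modular problem is discussed in [Na, §3]. The best previous structure theorems assume that $G$ is $p$-solvable.

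* Manz and Wolf ([MW1]; [MW2, 13.8, 13.15]) proved that $O^{q'}(G)$ is then solvable and $G/O_{p,q}(G)$ has abelian Sylow $q$-subgroups. Hence $Q$ is metabelian.
* Lewis and Tong-Viet [LT] proved that $N_G(Q)$ then meets every $p$-regular class, and they characterized the $p$-solvable groups with (H). They also showed that their conclusion fails for general groups.

The recent result [Da, Proposition 4.4] allows arbitrary $G$, but concerns a normal $p'$-subgroup. To my knowledge, no bound on the derived length of $Q$ was known for arbitrary $G$.

We need two lists of triples $(S,p,q)$, displayed as pairs $(S,q)$.

| | $p=2$ | $p=3$ |
|---|---|---|
| $\mathcal R_1$ | $(Th,3),(\mathbb B,3),(\mathbb M,3),(\mathbb M,5)$ | $(Fi_{24}',2),(\mathbb B,2),(Ly,5),(\mathbb B,5),(\mathbb M,5)$ |
| $\mathcal R_2$ | $(Ru,3),(Co_2,3),(J_4,11),(\mathbb M,13)$ | $(Co_1,5),(Fi_{24}',7),(\mathbb M,13)$ |

**Theorem A.** *Let $G$ be any finite group satisfying* (H). *Let $Q\in\mathrm{Syl}_q(G)$ and $\bar G=G/O_p(G)$.*

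1. *$\bar Q'\le F^*(\bar G)$, and $Q$ has derived length at most 5.*
2. *If $p\ge5$ or $q\ge7$, then $Q$ is metabelian. In general, $Q$ is metabelian unless $\bar G$ has a component whose simple quotient $S$ satisfies* (H) *and has $(S,p,q)\in\mathcal R_1$.*
3. *If $p\ge5$ and $q$ is odd, then $Q'\le O_{p,q}(G)$.*
4. *If $G$ is $q$-solvable, then $O^{q'}(G)$ is solvable.*

**Theorem B.** *Let $S$ be a nonabelian simple group satisfying* (H), *with $(S,p,q)\notin\mathcal R_1\cup\mathcal R_2$.*

1. *If $q=2$, then $S$ is one of the following groups, all of which satisfy* (H):
   * *$PSL_2(p)$;*
   * *$SL_2(2^f)$ with $p\mid 2^f+1$;*
   * *$PSL_3(4)$ with $p\in\{3,7\}$;*
   * *$G_2(3^f)$ or ${}^2G_2(3^{2f+1})$ with $p=3$.*
2. *If $q$ is odd, then $S$ has abelian Sylow $q$-subgroups, unless $p=2$ and $S=PSL_4(r)$ with $r$ a power of $q$ and $r-1$ a power of $2$.*

"Metabelian" is best possible. If $r$ is a power of $q$ and $p\mid r+1$, then $\mathbb F_r^2\rtimes SL_2(r)$ satisfies (H) and has nonabelian Sylow $q$-subgroups. Theorem A(3) fails for $q=2$ because of $PSL_2(p)$. It also fails for $p=2$, because the 2-Brauer degrees of $PSL_4(3)$ are $1,26,38,208,260,416,640$.

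I do not decide whether the listed sporadic triples satisfy (H). By Theorem A, the metabelian conclusion holds universally if and only if it holds for the nine triples in $\mathcal R_1$.

The proofs use the classification of finite simple groups. Individual character degrees are quoted from the standard tables and have not been recomputed by machine.

In §§2–4, $S$ is simple with **nonabelian** Sylow $q$-subgroups. Outside the stated exceptions, we find an irreducible Brauer character of $S$ of degree divisible by $q$. Section 5 completes Theorem B, and §§6–7 prove Theorem A. We use Lucas' theorem on binomial coefficients freely.

## 2. Sporadic and alternating groups

### 2.1. Sporadic groups and the Tits group

In the table, a plain entry is an ordinary irreducible degree [At], and $d_p$ is an irreducible $p$-Brauer degree [MA, Js]. For each relevant triple outside $\mathcal R_1\cup\mathcal R_2$, either some entry $d_p$ is divisible by $q$, or some plain entry is divisible by $q|S|_p$. In the second case the character has $p$-defect zero, so it stays irreducible modulo $p$. The row for $J_1$, with $q=2$, is used in §5.

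| $S$ | degrees |
|---|---|
| $M_{11}$ | $10, 44, 10_3$ |
| $M_{12}$ | $66, 120, 144_2, 10_3$ |
| $M_{22}$ | $154, 210, 210_3$ |
| $M_{23}$ | $230, 770, 990$ |
| $M_{24}$ | $770, 5796, 10395, 120_2, 22_3$ |
| $J_1$ | $56, 76, 120, 14_{11}$ |
| $J_2$ | $126, 300, 6_2, 36_3$ |
| $J_3$ | $816, 1140, 78_2, 18_3$ |
| $J_4$ | $1776888, 393877506, 1183406741, 1981808640, 2001151845$ |
| $HS$ | $770, 1750, 2520, 20_2$ |
| $McL$ | $252, 770, 8250, 230_2, 2124_2, 210_3$ |
| $Suz$ | $50050, 75075, 79872_2, 64_3$ |
| $Co_3$ | $23000, 57960, 91125, 249480, 230_2, 9372_2, 770_3$ |
| $Co_2$ | $212520, 2004750, 230_2$ |
| $Co_1$ | $345345, 673750, 822250, 24_2, 2000_2, 276_p\ (p\ne2)$ |
| $He$ | $1029, 4080, 21504, 22050, 23324, 679_3, 14400_3$ |
| $HN$ | $656250, 1053360, 5103000, 132_2, 760_2$ |
| $Th$ | $85995, 4096000, 6669000, 6696000, 30507008, 72925515, 190373976$ |
| $Fi_{22}$ | $78_p\ (p\ne3), 924_3$ |
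| $Fi_{23}$ | $25806, 10674300, 1494_2, 528_3$ |
| $Fi_{24}'$ | $1603525, 74837400, 1540153692, 7150713570, 197813862400, 3774_2$ |
| $O'N$ | $175616, 175770, 234080$ |
| $Ru$ | $27000, 91350, 98280, 7280_2$ |
| $Ly$ | $1534500, 4997664, 5379430, 43110144, 53765625, 64906250, 2480_2$ |
| $\mathbb B$ | $4275362520, 211069033500000, 16547812226400000, 4370_2$ |
| $\mathbb M$ | $8980616927734375$, $640558364167263622626$, $198203900044423845494482560$, $207467089840006711558593750$, $196882_2$, $196882_3$ |
| ${}^2F_4(2)'$ | $78, 300, 1728, 246_2$ |

### 2.2. Alternating groups, $p$ odd

Here $S=A_n$, with $n\ge q^2$ for odd $q$ and $n\ge6$ for $q=2$. We use the theory of $S_n$-modules in [J1]. Restriction to $A_n$ at worst halves a degree.

Let $D=D^{(n-1,1)}$. Its dimension $m$ is $n-2$ if $p\mid n$, and $n-1$ otherwise. By Peel's theorem the $\Lambda^kD$ are pairwise nonisomorphic simple modules, and $\Lambda^kD\otimes\mathrm{sgn}\cong\Lambda^{m-k}D$. One of them suffices unless $m+1=aq^s$ with $a<q$. (For $q=2$ and $m$ even, use $D$.) So we may assume $q^2\mid m+1$, and $m+1=2^s\ge8$ if $q=2$.

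The following Specht modules are simple by Carter's criterion, since no column of length greater than one contains a hook length divisible by $p$.

| $p$ | $n \bmod p$ | partition | dimension |
|---|---|---|---|
| $\ge5$ | not $0,1,2$ | $(n-2,2)$ | $n(n-3)/2$ |
| $\ge5$ | $0,1$ | $(n-3,3)$ | $n(n-1)(n-5)/6$ |
| $\ge5$ | $2$ | $(n-3,2,1)$ | $n(n-2)(n-4)/3$ |
| $3$ | $0$ | $(n-4,3,1)$ | $n(n-1)(n-3)(n-6)/8$ |
| $3$ | $1$ | $(n-5,3,1,1)$ | $n(n-1)(n-3)(n-4)(n-7)/20$ |
| $3$ | $2$ | $(n-4,2,1,1)$ | $n(n-2)(n-3)(n-5)/8$ |

Each dimension is divisible by $q$. For $q=2$ it is divisible by 4, unless $p=3$ and $n\in\{8,9\}$. For $n=9$, the 3-core $(5,3,1)$ is not self-conjugate, so its module stays simple on $A_9$. The group $A_8\cong SL_4(2)$ is covered in §3.2.

### 2.3. Alternating groups, $p=2$

Put $T_k=k(k+1)/2$. If $T_k\le n$ and $T_k\equiv n \pmod 2$, then
$$\lambda_k=(n-T_{k-1},k-1,\dots,1)$$
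is the most dominant partition in its 2-block. Its Specht module is therefore simple.

Let $e\ge9$ be the largest power of $q$ with $e\le n$. If $2k-3<e$, all hooks of length divisible by $e$ lie in the first row, and the $e$-core of $\lambda_k$ contains $(k-2,\dots,1)$. A partition of $q'$-degree has $e$-core of size $n\bmod e$ [Mac]. So we are done if $T_{k-2}>(n\bmod e)$.

Suppose $e\ge25$, and take $k$ maximal subject to the three conditions above. If $k\ge(e-3)/2$, then $T_{k-2}\ge e$. Otherwise $n\le T_{k+3}-2$, and failure requires $T_{k-2}<e\le n-T_{k-2}\le5k+3$. Hence $k\le13$ and $e\in\{25,27,49\}$.

Let $n'$ be the odd member of $\{n-1,n\}$. Listing these failures and the case $e=9$ leaves:

* $q=3$, with $9\le n'\le25$ or $n'\in\{37,39,41,43,47,49,51\}$;
* $q=5$, with $35\le n'\le47$;
* $q=7$, with $n'\in\{85,87,89\}$.

By James' two-part formula [J1, 24.15], $d_j=\dim D^{(n-j,j)}$ depends only on $n'$. With $\epsilon=1$ if $n'\equiv1\pmod4$ and $\epsilon=0$ otherwise,
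$$d_1=n'-1,\qquad d_2=\frac{n'(n'-3)}2-\epsilon,\qquad d_3=\frac{n'(n'-1)(n'-5)}6-(1-\epsilon)(n'-1).$$
One of these is divisible by $q$ except in the following cases.

* For $q=3$ and $n'=17,21,23$, use $d_6=4488,\ 29448,\ 67068$.
* For $q=5$ and $n'=37$, use $d_6=1831240$.
* For $n'=47$, use $d_4=162150$.
* For $q=3$ and $n=11,12$, use $\dim D^{(8,2,1)}=186$ and $\dim D^{(8,3,1)}=570$.

## 3. Groups of Lie type in characteristic $\ell\ne p$

Write $S=G/Z(G)$, with $G$ of simply connected type over $\mathbb F_r$. Let $G^*$ be the dual group and $S^*=[G^*,G^*]$.

### 3.1. The case $q\ne\ell$

We use the following fact, valid for any finite reductive group [HM1, Proposition 1].

> **(3.1)** If $s\in G^*$ is a semisimple $p'$-element, then every Brauer constituent of a character in the Lusztig series of $s$ has degree divisible by $|G^*:C_{G^*}(s)|_{\ell'}$.

For $s\in S^*$ these characters are trivial on $Z(G)$ [NT, Lemma 4.4]. So (H) forces every $q$-element of $S^*$ to have class size prime to $q$.

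The Sylow $q$-subgroups of $S^*$ are nonabelian, like those of $S$. By [CH] and [NST], a simple group of Lie type with both properties is ${}^2F_4(r)'$ with $q=3$. For $r>2$ this group has two self-centralizing cyclic tori whose orders are coprime and have product $r^4-r^2+1$, which is prime to 3. One of them is a $p'$-group, and (3.1) applied to its generator contradicts (H).

### 3.2. The case $q=\ell$, $S=PSL_n(r)$, $n\ge3$

Let $e$ be minimal with $p\mid1+r+\dots+r^{e-1}$. The unipotent character $\chi^\lambda$ of $GL_n(r)$ is irreducible modulo $p$ if no partition strictly dominating $\lambda$ has the same $e$-core [J2, BDK]. Its degree is divisible by $r$ if $\lambda\ne(n)$, and restriction to $SL_n(r)$ preserves $\ell$-parts of degrees. We use:

* $(n-1,1)$ if $e\nmid n$;
* $(n-2,2)$ if $e\mid n$, $e\ge3$ and $n\ge4$;
* $(n-3,2,1)$ if $e=2$ and $n\ge6$ is even.

In the remaining cases we use characters labelled by an element $s$ of determinant 1. For the elements below, the decomposition numbers are those of the unipotent characters of $C_{GL_n(r)}(s)$ [J2, BDK].

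* **$n=e=3$.** Take $s=\mathrm{diag}(a,a,a^{-2})$, with $a\in\mathbb F_r^\times$ a $p'$-element and $a^3\ne1$, and the Steinberg character of $GL_2(r)$. Such an $a$ exists unless $r\in\{2,4\}$. This leaves $PSL_2(7)$ with $p=7$, and $PSL_3(4)$ with $p\in\{3,7\}$.
* **$n=4$, $e=2$, $p$ odd.** Take $s$ with eigenvalues $a,a,a^{-1},a^{-1}$, where $a$ has order $r+1$, and the Steinberg character of $GL_2(r^2)$.
* **$n=4$, $p=2$.** Unless $r-1$ is a power of 2, take $s=\mathrm{diag}(a,a,a,a^{-3})$ with $a\ne1$ of odd order, and the character $\chi^{(2,1)}$ of $GL_3(r)$.

Each of these characters has degree divisible by $r$ and is irreducible modulo $p$.

### 3.3. The case $q=\ell$, other types

Let $U\in\mathrm{Syl}_q(G)$. If $\chi\in\mathrm{Irr}(G)$ has no linear constituent on $U$, then all its Brauer constituents have degree divisible by $q$.

First exclude $Sp_{2n}(2)$, $F_4(2)$ and $G_2(3)$. Then $U'$ is the product of the nonsimple root subgroups [Ho, Lemma 7]. Call a character *regular* if it occurs in a Gelfand–Graev character.

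**Claim.** If $\chi$ lies in the Harish-Chandra series of a nonregular cuspidal character $\psi$, then $\chi_U$ has no linear constituent.

Indeed, a linear character of $U$ is inflated from a nondegenerate character of $U\cap L$, for some standard Levi subgroup $L$. If it occurs in $\chi$, then ${}^*R^G_L\chi$ has a regular constituent. Harish-Chandra restriction takes Gelfand–Graev characters to Gelfand–Graev characters [DLM], so $\psi$ is regular. This proves the claim.

The only regular unipotent character is the Steinberg character. So any unipotent character outside the principal series suffices. Such characters exist in all the remaining types, except possibly ${}^2A_3$ and ${}^2D_n$ [Ca, §13.7].

For these two types, take $s\in GU_4(r)$ with centralizer $GU_3(r)\times GU_1(r)$. Choose $\det s=1$ if $r\ne3$, and $\det s=-1$ if $r=3$. The cuspidal unipotent character of $GU_3(r)$ yields, by Jordan decomposition and restriction, a nonregular cuspidal character $\psi$ of $SU_4(r)$. It is trivial on $-1$, and on the whole centre if $r\ne3$.

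This settles $PSU_4(r)$, except when $r=3$ and $p\ge5$. There one of the ordinary characters of degree 21 or 90 has defect zero. For ${}^2D_n$ with $n\ge4$, a Levi subgroup has derived group $SU_4(r)$, which meets $Z(G)$ inside $\langle-1\rangle$. Apply the claim to a character of this Levi subgroup that lies over $\psi$ and is trivial on $Z(G)$.

It remains to treat the excluded groups.

* For $G_2(3)$, use $273$ and $78_2$, in the notation of §2.1.
* For $F_4(2)$, use $1326$, $63700$ and $1857492$.
* For $Sp_{2n}(2)$ with $n\ge3$ and $p=3$, use the Weil module of dimension $(2^n+1)(2^{n-1}+1)/3-1$ [GT].
* For $Sp_6(2)$ with $p\ge5$, use $56$ and $70$.
* For $Sp_{2n}(2)$ with $n\ge4$ and $p\ge5$, choose a sign with $p\nmid2^{n-1}\pm1$. Take $s$ with centralizer $Sp_2(2)\times C_{2^{n-1}\pm1}$. The character corresponding to the Steinberg character of this centralizer has even degree and $p$-defect zero.

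## 4. Groups of Lie type in characteristic $p$

Let $S$ be defined over $\mathbb F_r$. Since its Sylow $q$-subgroups are nonabelian, $q$ divides the order of the Weyl group [MT, §25]. Write $V(\lambda)$ and $L(\lambda)$ for the Weyl and simple modules of the simply connected algebraic group [Jz].

Call a restricted simple module *good* if its dimension is divisible by $q$ and, when $r=p$, the centre of the finite group acts trivially. It suffices to find a good module. When $r\ne p$, the central character can be cancelled by tensoring with the Frobenius twist of a minuscule module, and the result is simple by Steinberg's theorems.

We use a standard test for simplicity.

> **(T)** If $V(\lambda)$ is a Weyl factor of a tilting module and no other Weyl factor is linked to it, then it is a direct summand, and hence simple.

For $p$ odd, apply (T) to tensor products and to symmetric and exterior squares of $S^2V$, $\Lambda^2V$ and their duals, where $V$ is the natural module. Comparing Casimir eigenvalues modulo $p$ gives the following simple Weyl modules.

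| group | weight | dimension | simple if $p$ does not divide |
|---|---|---|---|
| $SL_n$ | $\alpha=2\omega_1+2\omega_{n-1}$ | $n^2(n-1)(n+3)/4$ | $(n+1)(n+2)$ |
| $SL_n$, $n\ge4$ | $\beta=\omega_2+\omega_{n-2}$ | $n^2(n+1)(n-3)/4$ | $(n-1)(n-2)$ |
| $SL_n$, $n\ge4$ | $\gamma=2\omega_1+\omega_{n-2}$ | $(n^2-1)(n^2-4)/4$ | $n$ |
| $SO_N$ | $(3,1)$ | $(N-2)(N^2-1)(N+4)/8$ | $N(N+2)$ |
| $SO_N$ | $(2,2)$ | $N(N+1)(N+2)(N-3)/12$ | $3(N-1)(N-2)$ |
| $SO_N$ | $(2,1,1)$ | $N(N+2)(N-1)(N-3)/8$ | $N-2$ |

For $Sp_N$, conjugate the partitions and replace $N$ by $-N$. Other small dimensions below are taken from [Lü, MA].

### 4.1. Linear and unitary groups

Let $S=PSL_n^\varepsilon(r)$, so $q\le n$. If $n=2$, then $q=2$, and $V$ is good unless $S=PSL_2(p)$.

Let $n\ge3$. Put $z=\gcd(n,p-\varepsilon)$ if $r=p$, and $z=1$ otherwise. We may use modules of polynomial degree divisible by $z$.

Suppose $1\le a\le\min(d,p)$, $d-a<n$ and $p\nmid d$. By (T) for $S^{a-1}V\otimes\Lambda^{d-a+1}V$, the hook module $H(d,a)=V(a,1^{d-a})$ is simple. It is restricted and has dimension $\binom{n+a-1}{d}\binom{d-1}{a-1}$.

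**Case $q\nmid z$.** Let $u\in[0,q-1]$ satisfy $q\mid n+u$.

* If $z=1$, then $\Lambda^{q-1}V$ is good unless $u=1$. In that case use $H(d,2)$, with $d$ the least of $2,3,5$ prime to $pq$. This is unavailable only for $(n,p,q)=(3,3,2)$, where $S^2V$ is good.
* If $z>1$ and $u<\min(z,p)$, then $H(z,u+1)$ is good.
* Otherwise $1<z\le u+1$, so $z<q$. Let $k$ be the largest multiple of $z$ below $q$. Then $k\ge q-z+1\ge q-u$, and $\Lambda^kV$ is good unless both are equalities. In that case $z=p+1$. Then $q\nmid p-\varepsilon$, so nonabelian Sylow subgroups force $n\ge2q$. Since $2k+z=q+k+1$, the module $\Lambda^{2k+z}V$ is good.

**Case $q\mid z$.** Now $q\mid n$. If $q=2$ and $n\equiv2\pmod4$, use $\gamma$ when $p\nmid n$, and the simple adjoint module of dimension $n^2-2$ when $p\mid n$. So assume $4\mid n$ if $q=2$.

If $p\ge5$, then $\alpha$ or $\beta$ is good, except for $PSU_3(5)$. That group has a simple module of dimension 63.

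For $p\le3$ we need one more family. If $p<x<(n-1)p$ and $p\nmid x$, let $E(x)$ be the Weyl module for which $\lambda+\rho$ has coordinates $\{p,2p,\dots,(n-1)p,x\}$. A lower linked weight would have coordinates in the same interval, with the same residues and sum. There is none, so $E(x)$ is simple. It is restricted, its degree is congruent to $x$ modulo $z$, and its dimension is $\left|\binom{x/p-1}{n-1}\right|$ times a power of $p$.

* **$p=2$, $q=z=3$.** Use $\Lambda^3V$, $\Lambda^6V$ or $E(15)$ according as $n\equiv0,3,6\pmod9$. The exception $PSU_6(2)$ has a simple module of dimension 3114.
* **$p=3$, $q=2$.** If $z=2$, use $\Lambda^2V$. If $z=4$, use $\Lambda^4V$ for $8\mid n$, $\Lambda^8V$ for $n\equiv4\pmod{16}$, and $E(8)$ for $n\equiv12\pmod{16}$. The exception $PSU_4(3)$ has a simple module of dimension 156.

### 4.2. Types $B_m,C_m,D_m$: a second test, and $q=2$

Let $N=\dim V$, with $N\ge7$ in the orthogonal case. We include ${}^3D_4$ in type $D_4$. Let $X$ be the set of coordinates of $\lambda+\rho$. We use sets of positive half-odd integers in type $B$, positive integers in type $C$, and nonnegative integers including $0$ in type $D$.

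A lower linked weight has smaller $\sum_{x\in X}x^2$ and the same residues modulo $p$ up to sign. This gives:

> **(M)** If, in each class $\pm c$ modulo $p$, the set $X$ consists of the smallest available numbers, then $V(\lambda)$ is simple. It is also restricted.

Now let $q=2$.

*Symplectic groups.* If $m$ is even, use $S^2V$. If $m$ is odd and $p\nmid m$, use $L(1,1)$, of dimension $m(2m-1)-1$. If $m$ is odd and $p\mid m$, use $(3,1)$ when $m\equiv1\pmod4$, and $(2,2)$ when $p\ge5$.

This leaves $p=3$ and $m\equiv3\pmod{12}$. For $m=3$ we have $\dim L(2,2)=90$. For $m>3$, the module $V(2,2,1,1)$ is simple by (M), and its dimension $N^2(N+1)(N^2-9)(N-6)/80$ is even.

*Orthogonal groups, $N=2m$.* Use $\Lambda^2V$ if $m$ is even, and $\Lambda^4V$ if $m\equiv1\pmod4$. If $m\equiv3\pmod4$, use $(2,1,1)$ when $p\mid N$. Otherwise use $L(2)$, of dimension $N(N+1)/2-1$.

*Orthogonal groups, $N$ odd.* An exterior power is good unless $N=2^s-1$. In that case use:

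* $L(2)$, of dimension $N(N+1)/2-2$, if $p\mid N$;
* $(3,1)$ if $p\nmid N(N+2)$;
* $(2,2)$ if $p\mid N+2$ and $p\ge5$.

This leaves $p=3$ and $3\mid m$. For $N=7$ we have $\dim L(2,2)=132$. For $N>7$, the module $V(3,2,2,1,1)$ is simple by (M), and it has even dimension
$$(N+4)(N+2)(N+1)N(N-1)^2(N-2)(N-4)(N-7)/2240.$$

### 4.3. Types $B_m,C_m,D_m$: a divisibility criterion

In §§4.3–4.6, $q$ is odd, so $q\le m$. Let $e>1$ be a power of $q$, and let $n_c$ count the $x\in X$ with $x\equiv\pm pc\pmod e$. The number of factors divisible by $e$ in the numerator of Weyl's dimension formula is
$$\sum_{\pm c\ne0}\binom{n_c}2+n_0^2,\tag{4.1}$$
with $n_0^2$ replaced by $n_0(n_0-1)$ in type $D$.

Among all integral weights, $\rho$ minimizes this number, because the quantum Weyl dimension is a Laurent polynomial. Hence **$q\mid\dim V(\lambda)$ whenever changing the residue of one coordinate lowers (4.1).**

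Let $Y=X\cup-X$, with $0$ adjoined in type $C$. Put
$$(M,\eta)=\left(\tfrac{N+1}2,-\tfrac12\right)\ \text{in type }C,\qquad (M,\eta)=\left(\tfrac{N-1}2,\tfrac12\right)\ \text{in types }B,D,$$
so that $|Y|=2M$. Let $g(c)$ count the $y\in Y$ with $y\equiv pc\pmod e$. Then $g(c)=n_c$ for $c\ne0$, while $g(0)=2n_0,\ 2n_0+1,\ 2n_0-1$ in types $B,C,D$. Moving one coordinate from the class $u+\frac12$ to the class $u-\frac12$ gives:

> **(4.2)** If $g(u+\frac12)-g(u-\frac12)\ge2$ for some $u\not\equiv\eta$, then $q\mid\dim V(\lambda)$.

For $p$ odd we apply this to the following family. Choose $t$ with $0<|t|<p/2$, integral in type $B$ and half-odd in types $C$ and $D$. Put $s=t/p$. For $i,k\ge0$ and $b=i+k$, let $X$ consist of
$$|t+p(j+\tfrac12)|\qquad(-i\le j<k)$$
together with the $m-b$ smallest available multiples of $p$.

If $i=k$, then (M) applies. Also $\lambda$ lies in the root lattice: in types $C$ and $D$, the new coordinates and the omitted ones both form $i$ pairs with odd sums.

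The set $Y$ is a union of three progressions of difference $p$. So $g(u+\frac12)-g(u-\frac12)$ is the multiplicity of $u$ minus that of $-u$ in the list
$$b-M,\qquad s-i,\qquad -s-k.\tag{4.3}$$
Making the first two entries equal, we see that $q\mid\dim V(\lambda)$ if
$$2i+k\equiv M+s,\qquad b\not\equiv0,\qquad b-M\not\equiv0,\eta\pmod e.\tag{4.4}$$
In particular, if $q\ge5$ and $m\ge2q-1$, we can solve the first congruence with $e=q$ and $i=k<q$. This gives a good module unless
$$s\equiv-M,\quad M/2\quad\text{or}\quad (M+3\eta)/2\pmod q.\tag{4.5}$$

### 4.4. Orthogonal groups, $p$ and $q$ odd

The module $\Lambda^{q-1}V$ is good unless $N\equiv-1\pmod q$. If $q=3$, the modules $\Lambda^4V$ and $\Lambda^6V$ reduce us further to $N\equiv-1\pmod 9$. If $p\ge5$, one of $(3,1)$ and $(2,2)$ is then good.

Let $p=3$. If $N=3q-1$, then $(3,1)$ is good. Otherwise $m\ge2q-1$ and $M\equiv-1$, so the values in (4.5) are $1,-\frac12,\frac14$. We may take $s=\pm\frac13$ in type $B$ and $s=\pm\frac16$ in type $D$. Both signs fail only in type $D$ with $q=5$.

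In that case, if $N\equiv-1\pmod{25}$, then (4.4) holds with $e=25$, $i=k=1$ and $s=-\frac16$. Otherwise $N\ge34$ and $\Lambda^{20}V$ is good.

### 4.5. Symplectic groups, $p$ and $q$ odd

If $N\equiv0$ or $-1\pmod q$, then $S^2V$ is good. Assume otherwise. Note that if $r=p<q$, then $q\nmid r^2-1$, so nonabelian Sylow subgroups force $m\ge2q$.

**(a) $q=3$.** Here $m\equiv2$ and $M\equiv1\pmod3$. For $m=5$, one of $(2,2)$ and $(2,1,1)$ is good. For $m=8$, $S^4V$ is good.

For $m\ge11$, take $e=9$ and choose $t=\pm\frac12$ so that $s\equiv-1\pmod3$. With $i=k$, the first congruence in (4.4) determines $i$ modulo 3. The other conditions hold for $i=3$, for one of $i=1,4$, and for one of $i=2,5$, because $\eta\equiv4\pmod 9$.

**(b) $p>q\ge5$.** Every residue of $s$ modulo $q$ is available. Take $i=k=1$. If $M\not\equiv1$, take $s\equiv0$ and apply (4.2) and (4.3) with $u=-1$. If $M\equiv1$, take $s\equiv2$ in (4.4).

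**(c) $p<q$, $q\ge7$, $r=p$.** If $p\ge5$, the choices $t=\pm\frac12,\pm\frac32$ give four residues $s$, and one avoids (4.5). If $p=3$, both values $s=\pm\frac16$ satisfy (4.5) only when $q=13$ and $m\equiv10\pmod{13}$. Then $i=k=1$ gives $n_5=n_1+2$, so (4.1) can be lowered.

**(d) $p<q$, $q\ge7$, $r\ne p$.** Take $t=\pm\frac12$ and allow $|i-k|\le1$. Each $\delta\in[1,q]$ is uniquely of the form $2i+k$, and then $0<b\le(2q+1)/3$.

These Weyl modules are restricted, and they remain simple when $|i-k|=1$. If $X$ is not minimal in the sense of (M), it is obtained from the minimal set by increasing one coordinate by 1. That set lies in the other coset of the root lattice, and its norm is smaller by $pb$. Any other choice in the nonzero class has norm at least that of $X$. Changing the multiples of $p$ costs at least $p^2(2(m-b)+1)>pb$. So there is no lower linked weight.

Put $s=1/(2p)$. Choose $\delta\equiv M+s$ and $\delta'\equiv M-s$, with corresponding $i,k,b$ and $i',k',b'$. If (4.4) fails for both signs, then $b$ and $b'$ are each congruent to $M$ or $M-\frac12$.

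If $b\equiv b'$, then $b=b'$, so $1/p\equiv\delta-\delta'\in\{0,\pm1\}$. This is impossible because $3\le p\le q-2$.

By symmetry we may assume $b\equiv M$ and $b'\equiv M-\frac12$. Then $i+i'\equiv\frac12$ and $\delta'\equiv k$. If $\delta'=k$, then $i+i'\le\delta/2\le q/2$, a contradiction. So $k=0$, $i=1$ and $\delta'=q$. Now $(q-1)/2\le i'\le(q+1)/3$, contradicting $q\ge7$.

**(e) $p=3$, $q=5$.** Let $X$ consist of the first $b$ positive nonmultiples of 3 and the first $m-b$ positive multiples of 3, so (M) applies. For $m\equiv1,3,4\pmod5$, take $b=2,7,1$ respectively. Up to a multiple of $(1,2,2)$, the triple $(n_0,n_1,n_2)$ is then $(0,3,3)$, $(2,4,2)$ or $(0,1,3)$. In each case (4.1) can be lowered.

If $r=3$, then $m\ge10$ and we also need $\lambda$ in the root lattice. This is automatic for $b=2$. For odd $b$, replacing $b$ by $b+10$ keeps the counts and changes the coset. That replacement is available unless $m=13$. For $m=13$, take $b=2$ and $e=25$, which gives $n_8=2$ and $n_{12}=0$.

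### 4.6. Symplectic and orthogonal groups, $p=2$

There is no centre, and we take $N=2m$. We may assume $q\nmid N$, so $m\ge4$. A restricted simple $D_m$-module whose highest weight has last coordinate $0$ extends to $Sp_{2m}$ [Se, 4.1]. So it suffices to find such a module in type $D$. Put $e=q$ if $q\ge5$, and $e=9$ if $q=3$.

**$N\not\equiv\pm1\pmod e$.** Take
$$X=\{0,2,\dots,2(m-b-1)\}\cup\{1,3,\dots,2b-1\},$$
where $0<b<e$ and $2b\equiv M$. We have $b<m$: the only cases with $e>m$ are $m=7,8$, where $b=1,6$. The module is simple by (M). The list (4.3) becomes $b-M,\ -b$, and (4.2) applies at $u=-M/2$.

**$N\equiv-1\pmod e$.** For $m$ odd use $L(1,1)$, of dimension $(N+1)(N-2)/2$. For $m$ even use $L(1,1,1)$, of dimension $N(N+1)(N-4)/6$.

**$N\equiv1\pmod e$.** Here $m\ge5$. For $x=1,3,5$, let $V_x$ be the Weyl module with $X=\{0,2,\dots,2m-4,x\}$, and let $L_x$ be its head. Changing the even coordinates raises the norm by at least $8m-12>24$. So only $L_5,L_3,L_1$ can occur in $V_5$.

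Their highest weights differ by roots of a Levi subsystem $D_4$. There the decompositions are $840=784+48+8$ and $56=48+8$. By truncation to this Levi subgroup and Weyl's formula,
$$\dim L_5=\dim V_5-\dim V_3=\frac{(N-1)(2N+26)}{(N-5)(N-7)}\dim V_1.$$
This is divisible by $q$.

### 4.7. Exceptional types

The table gives dimensions of good modules, with conditions on $p$ in parentheses. It also applies to ${}^2E_6$ and ${}^2F_4$.

| | $q=2$ | $q=3$ | $q=5$ | $q=7$ |
|---|---|---|---|---|
| $G_2$ | 14 (≥5) | 6 (2), 189 (7), 27 (other) | | |
| $F_4$ | 52 | 246 (2), 273 (≥5) | | |
| $E_6$ | 572 (3), 78 (≥5) | 78 | 112320 (2), 2430 (3), 650 (≥7) | |
| $E_7$ | 1330 (3), 5832 (5), 152152 (≥7) | 132 (2), 7371 (7), 1539 (other) | 6480 (2), 1330 (3), 8645 (≥7) | 56 (2), 133 (odd) |
| $E_8$ | 248 | 143376 (2), 27000 (5), 779247 (≥7) | 4096000 (2), 3875 (odd) | 3626 (2), 779247 (3), 1763125 (5), 30380 (≥11) |

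The entries below $10^5$, and $143376=\dim L(\omega_2)$, are from [Lü, GS]. The other five are simple Weyl modules, for the following reasons.

* For $E_6$, $112320=\dim V(\omega_1+\omega_3+\omega_6)$. The modules $V(\omega_1+\omega_3)$ and $V(\omega_6)$ are minimal in their linkage classes, and (T) applies to their tensor product. This is the only entry on which the centre can act nontrivially. That is harmless, since for $r=2$ the Sylow 5-subgroups are abelian.
* The other four have highest weights $\omega_1+\omega_6$ for $E_7$, and $\omega_1+\omega_8$, $3\omega_8$, $\omega_7+\omega_8$ for $E_8$. No lower dominant weight has the same value of $(\lambda,\lambda+2\rho)/2$ modulo $p$, except $2\omega_8<\omega_1+\omega_8$ for $p=3$. That factor does not occur, by truncation to the adjoint module of $E_7$, which is simple.

This leaves only $G_2(3^f)$ with $q=2$.

## 5. Completion of the proof of Theorem B

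It remains to treat $q=2$ with abelian Sylow 2-subgroups. By Walter's theorem, $S$ is $J_1$, $SL_2(2^f)$, ${}^2G_2(r)$, or $PSL_2(r)$ with $r\equiv\pm3\pmod8$ and $r>5$.

* The group $J_1$ was excluded in §2.1.
* The Steinberg character of $SL_2(2^f)$ is irreducible modulo $p$ unless $p\mid2^f+1$.
* For ${}^2G_2(r)$ with $p\ne3$, apply (3.1) to one of the tori of coprime odd orders $r\pm\sqrt{3r}+1$.
* For $PSL_2(r)$ with $p\nmid r$, one of $(r\pm1)/2$ has an odd prime divisor other than $p$, and (3.1) applies. If $p\mid r$ and $r\ne p$, there is a simple module of dimension 4.

Conversely, the groups in Theorem B(1) satisfy (H). The Brauer degrees of $PSL_2(p)$ are $1,3,\dots,p$. Those of $SL_2(2^f)$ lie in $\{1,2^f\pm1\}$, and those of $PSL_3(4)$ lie in $\{1,15,19,35,45,63\}$. For $G_2$ and ${}^2G_2$ in characteristic 3, they are products of 7s and 27s by Steinberg's tensor product theorems. ∎

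## 6. Nonabelian chief factors

By Clifford's theorem, (H) passes to subnormal subgroups and to quotients. It also implies that all $G$-orbits on $\mathrm{IBr}(N)$, for $N\trianglelefteq G$, have $q'$-length.

**Lemma 1.** *Let $G$ satisfy* (H), *and let $A$ be a normal $q$-subgroup. Then $A$ is abelian. Each $\lambda\in\mathrm{Irr}(A)$ extends to its stabilizer $G_\lambda$, and $G_\lambda/A$ satisfies* (H). *If $A$ is central, then $A\cap G'=1$.*

*Proof.* The group $A$ satisfies (H), so it is abelian. By the Clifford correspondence, each $\varphi\in\mathrm{IBr}(G_\lambda\mid\lambda)$ has $q'$-degree. Since $(\det\varphi)_A=\lambda^{\varphi(1)}$, a power of $\det\varphi$ extends $\lambda$. Gallagher's theorem gives (H) for $G_\lambda/A$. The last assertion follows from the extension property. ∎

The next lemma is an elementary one-prime form of a colouring result of Dolfi [Do].

**Lemma 2.** *If $q$ divides the order of a permutation group $T$, then some 3-colouring of the points has a $T$-orbit of length divisible by $q$.*

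*Proof.* Let $\Delta$ be a cycle of length $q$ of an element of $T$, and let $\delta\in\Delta$. The colouring with classes $\{\delta\}$, $\Delta\setminus\{\delta\}$ and the complement of $\Delta$ has stabilizer of index $q$ in $T_\Delta$. ∎

**Lemma 3.** *If $G$ satisfies* (H), *then every Sylow $q$-subgroup normalizes every component of $G$.*

*Proof.* Factoring out $Z(E(G))$, consider a minimal normal subgroup $S^n$ with $S$ nonabelian simple. Since $|S|$ has at least three prime divisors, $\mathrm{Aut}(S)$ has at least three orbits on $p$-regular classes, and hence on $\mathrm{IBr}(S)$. So any 3-colouring of the factors is encoded by a member of $\mathrm{IBr}(S^n)$ whose stabilizer preserves the colouring. Apply Lemma 2. ∎

**Proposition 4.** *Let $A$ be almost simple with socle $S$, and suppose $A$ satisfies* (H). *Then $q\nmid|A:S|$, unless $q=2$ and $A=PGL_2(p)$.*

*Proof.* Suppose $q\mid|A:S|$. By Brauer's permutation lemma, the actions of $A$ on $\mathrm{IBr}(S)$ and on the $p$-regular classes of $S$ afford the same character.

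*Let $q=2$.* All $A$-orbits on $\mathrm{IBr}(S)$ have odd length, so no linear character of order 2 occurs in this permutation character. Thus $A$ has no orbit of length two on $p$-regular classes. We go through the groups allowed by Theorem B with $|\mathrm{Out}(S)|$ even, other than $PSL_2(p)$.

* For $SL_2(2^f)$ with $f>2$, pass to the normal subgroup $S.2$. It moves a class of elements of order $2^f-1$.
* For $G_2(3^f)$, the group $\mathrm{Out}(S)$ permutes the 7-dimensional modules regularly.
* For $Fi_{24}'$, the outer automorphism swaps the two classes of elements of order 29.
* For $PSL_3(4)$, the subgroup of $\mathrm{Out}(S)$ fixing the two classes of elements of order 5 is $S_3$. Its involutions swap the two classes of elements of order 7, which settles $p=3$. For $p=7$, the group $S_3$ fails (H), and each of its involutions swaps two classes of elements of order 4.

*Let $q$ be odd.* Then $S$ is of Lie type. Let $I$ be its group of inner-diagonal automorphisms. Theorem B excludes types $D_4$ and ${}^3D_4$ when $q=3$. It also excludes $q\mid|I:S|$, except for $PSL_3^\varepsilon(r)$ with $q=3$.

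In that exceptional case $p\nmid r$, since the argument of §4.1 for $n=q=3$ does not need nonabelian Sylow subgroups. Then $I$ fails (H), by (3.1) for $\mathrm{diag}(1,\omega,\omega^2)\in SL_3^\varepsilon(r)$, where $\omega$ has order 3.

So in all cases $q\nmid|A\cap I:S|$, and the Sylow $q$-subgroup of $AI/I$ is normal and consists of field automorphisms. By (H), a field automorphism $\sigma$ of order $q$ fixes every $I$-orbit on $\mathrm{IBr}(S)$. Hence it fixes every $I$-class of $p$-regular elements of $S$. Write $r=r_0^q$.

If $S$ is a Suzuki or Ree group, a $\sigma$-stable semisimple class meets the subfield subgroup. Its elements therefore have order at most $(\sqrt{r_0}+1)^d$, where $d$ is the rank of the algebraic group. But $S$ has two cyclic tori of coprime orders exceeding this bound. These have orders $r-1$ and $r+\sqrt{2r}+1$ for ${}^2B_2$, and are the pairs used in §5 and §3.1 for the Ree groups. One of the two is a $p'$-group, a contradiction.

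Otherwise take $x$ in a long root subgroup $SL_2(r)$, with eigenvalues $a^{\pm1}$. Let the order of $a$ be the odd part of $r-1$ or of $r+1$, chosen prime to $p$. This order is at least 7 and exceeds $r_0+1$. On the Lie algebra, $x$ has the eigenvalues $a^{\pm2}$ once each, and every other nontrivial eigenvalue has even multiplicity. So conjugacy of $x$ and $x^\sigma$ gives $a^{r_0}=a^{\pm1}$, a contradiction. ∎

## 7. Abelian chief factors and the proof of Theorem A

**Proposition 5.** *Let $G$ satisfy* (H), *and let $V$ be an abelian chief factor of characteristic $\ell\ne p$. Then $G/C_G(V)$ has abelian Sylow $q$-subgroups.*

### 7.1. Proposition 5 for $G$ implies Theorem A for $G$

We may assume $O_p(G)=1$. Then $Q'$ centralizes every chief factor below $F(G)$. By Lemma 3 and Proposition 4, it induces inner automorphisms on every component. The elements with these two properties form $F^*(G)$, so $Q'\le F^*(G)$.

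Let $K_1,\dots,K_t$ be the components of $G$. By Lemma 1, $O_q(G)$ is abelian and each $Z(K_i)$ is a $q'$-group. Hence
$$Q'\le O_q(G)\times\prod_i(Q\cap K_i).$$
The projection of $Q'$ to $Q\cap K_i$ is isomorphic to $Q_i'$, where $Q_i=Q/C_Q(K_i)$. Therefore
$$\mathrm{dl}(Q)\le\max\{2,\mathrm{dl}(Q_1),\dots,\mathrm{dl}(Q_t)\},$$
and $Q'\le O_q(G)$ if all the $Q_i$ are abelian.

By Proposition 4, each $Q_i$ is a Sylow subgroup of $K_i/Z(K_i)$ or of $PGL_2(p)$. Theorem B now gives part (3).

Outside $\mathcal R_1$, every nonabelian $Q_i$ is metabelian. Indeed, it is one of the following:

* a dihedral group;
* a unitriangular group of degree 3 or 4;
* for $G_2(3^f)$, an extension of an abelian group by a subgroup of $C_2^2$;
* for $Co_2$, an extension of $C_3^4$ by $C_3^2$;
* a group of order at most $q^4$.

This proves (2).

For $\mathcal R_1$, a group of derived length at least 6 has order at least $q^{37}$, by P. Hall's bound. That leaves only $\mathbb B$ with $q=2$. Its Sylow 2-subgroup lies in $2^{9+16}.Sp_8(2)$, so has derived length at most $2+3$. This completes (1).

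Finally, Lemma 3 and Proposition 4 show that $O^{q'}(G)$ centralizes every nonabelian chief factor of $q'$-order. So no such factor lies below $O^{q'}(G)$, which gives (4).

### 7.2. Results on orbits

A permutation group is *$q$-concealed* if $q$ divides its order and all its orbits on subsets have $q'$-length. We use [GLPST, Theorems 1–3].

**(O1)** A primitive $q$-concealed group of degree $k$ is one of the following:

* $A_k$ or $S_k$, with $k=aq^s-1\ge q$ and $a<q$;
* $A\Gamma L_1(8)$ or $AGL_3(2)$, with $(k,q)=(8,3)$;
* $D_{10}$, with $(k,q)=(5,2)$.

For $q$ odd, its order thus has at least three prime divisors. Moreover $\mathbb F_q^k$ is the direct sum of the trivial module and a simple module.

**(O2)** Let $H\le GL_d(q)$ be irreducible, primitive and nonsolvable, with order divisible by $q$ and all vector orbits of $q'$-length. Then $H$ is transitive on nonzero vectors, or its nonabelian composition factor is $A_c$ ($c\ge6$) or $M_{23}$ with $q=2$, or $A_5$, $PSL_2(11)$ or $M_{11}$ with $q=3$.

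**(O3)** Let $H=O^{q'}(H)\le GL_d(q)$ be irreducible and imprimitive, with all vector orbits of $q'$-length. Then $H$ induces a primitive $q$-concealed group on the summands. The stabilizer of a summand is transitive on its nonzero vectors.

We also use Hering's theorem [Li, Appendix 1] and [MW2, Theorems 10.4–10.5].

**(O4)** If $H\le GL_d(q)$ is nonsolvable and transitive on nonzero vectors, then one of the following holds:

* $H^\infty$ is $SL_a(q^f)$, $Sp_{2a}(q^f)'$ or $G_2(2^f)'$, acting naturally;
* the nonabelian composition factor of $H$ is $A_7$ with $q=2$, or $A_5$ or $PSL_2(13)$ with $q$ odd.

**(O5)** Let $q$ be odd. Let $X$ be a solvable primitive linear group on a finite vector space $U$, with $q\mid|X|$ and all orbits of $q'$-length. Then $X\le\Gamma L_1(U)$, or $q=3$, $|U|=9$ and $X$ is $SL_2(3)$ or $GL_2(3)$.

### 7.3. Proof of Proposition 5

We argue by induction on $|G|$. We may assume that $V$ is minimal normal and $G=O^{q'}(G)$. Put $H=G/C_G(V)$ and $W=\mathrm{Irr}(V)$, and now let $Q\in\mathrm{Syl}_q(H)$.

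The group $H=O^{q'}(H)$ satisfies (H). It acts faithfully and irreducibly on $W$, with all orbits of $q'$-length. The orbits of its subnormal subgroups also have $q'$-length. By Lemma 1:

> **(7.1)** If $\ell=q$, then every stabilizer $H_w$ satisfies (H).

By induction, the conclusions of §7.1 hold for all subnormal sections of $H$.

**Step 1: $q=2$.** If $\ell$ is odd, an involution of $H$ would negate a nonzero vector, giving an orbit of even length. So assume $\ell=2$.

If $H$ is solvable, then $V\rtimes H$ satisfies (H) by (7.1). The Manz–Wolf theorem shows that $Q$ is abelian. So assume $H$ is nonsolvable.

Suppose $H$ is primitive. By (O2), (O4) and Theorem B, $H^\infty$ is $SL_2(2^f)$, $SL_3(2)$ with $p=7$, or $SL_3(4)$ with $p\in\{3,7\}$. In the last two cases the vector stabilizers are $S_4$ and $2^4{:}A_5$, contradicting (7.1).

In the first case $C_H(H^\infty)$ has odd order. By Proposition 4, $Q$ is abelian unless $f=2$ and $p=5$. Then $H\le\Gamma L_2(4)$, so $H_w$ is a $5'$-group for $w\ne0$. By (7.1) and Itô's theorem, $Q$ is again abelian.

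Suppose instead that $H$ permutes a decomposition $W=W_1\oplus\dots\oplus W_k$ with $k>1$. By (O1), (O3) and Theorem B, the induced permutation group is solvable, so its kernel $B$ is not. By (O3), (O4) and Theorem B, $B^\infty$ induces one of the three special linear groups above on each $W_i$. Thus $B^\infty$ is a central product of components, with centre of odd order.

A component $K$ is normal in $H$ by Lemma 3, so it acts nontrivially on each $W_i$. For $0\ne w_1\in W_1$, the group $O_2(K_{w_1})$ is nontrivial, and it moves some $w_2\in W_2$. The $K$-orbit of $w_1+w_2$ then has even length, a contradiction.

From now on $q$ is odd.

**Step 2: every composition factor of $H$ has abelian Sylow $q$-subgroups.** Suppose a composition factor $S$ does not. By Theorem B, either $S=PSL_4(r)$ with $p=2$, or $(S,p,q)\in\mathcal R_1\cup\mathcal R_2$.

Take a subnormal subgroup of $H$ that is minimal subject to having $S$ as a composition factor. It is perfect. By Theorem A(1) and minimality, it is quasisimple modulo its largest normal $p$-subgroup. Let $L$ be its image on a nontrivial irreducible submodule $U$ of $W$, and let $R\in\mathrm{Syl}_q(L)$.

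The group $L$ is primitive on $U$. Otherwise it would have a primitive $q$-concealed quotient involving $S$, contrary to (O1).

If $\ell=q$, then (O2) and (O4) force $L=SL_4(r)$ on its natural module. A vector stabilizer has the composition factor $PSL_3(r)$, contradicting (7.1) and Theorem B.

So $\ell\notin\{p,q\}$. Every vector is fixed by a conjugate of $R$. As in [GLPST, Lemma 2.4], this gives
$$|U:C_U(R)|\le|L:N_L(R)|.\tag{7.2}$$
Every abelian normal subgroup of $L$ is cyclic, and hence central.

*Suppose $P=O_p(L)$ is not central.* Then $P$ is of symplectic type [MW2, §1]. The group $P/Z(P)$ is elementary abelian of order $e^2$, with $\dim U\ge e$. Each nonidentity element of $P$ fixes a subspace of dimension at most $\frac12\dim U$.

As $R$ does not centralize $P$, some $\langle R,R^g\rangle$ meets $P$ nontrivially. So $C_U(R)$ has codimension at least $e/4$, and (7.2) gives $2^{e/4}\le e^2|S|$.

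The group $L/P$ acts nontrivially on a composition factor of $P/Z(P)$. The minimal degrees [Js, LS] give $e\ge2^{11}$ in the sporadic cases, where $|S|<2^{180}$. They give $e^2\ge2^{r^3-1}$ for $PSL_4(r)$. Both contradict the inequality.

*Therefore $L$ is quasisimple.* It is generated by two Sylow $q$-subgroups; for sporadic groups this is proved in [BG]. So (7.2) gives $\ell^{d/2}\le|S|_{q'}$, where $d=\dim U$. This is contradicted by the following bounds [Js, LS].

| $S$ | $PSL_4(r)$ | $Ru$ | $J_4$ | $Ly$ | $Th$ | $Fi_{24}',\mathbb B,\mathbb M$ |
|---|---|---|---|---|---|---|
| $d\ge$ | $r^3-1$ | 28 | 112 | 111 | 248 | 781 |
| $\ell\ge$ | 3 | 5 | 3 | 2 | 2 | 2 |

The groups $Co_2$ and $Co_1$ remain. They contain $3^{1+4}$ and $5^{1+2}$ respectively, and the central elements of these subgroups are rational. So $C_U(R)$ has codimension at least 18 and 20 respectively. Since $5^{18}>|Co_2|_{3'}$ and $7^{20}>|Co_1|_{5'}$, only $Co_1$ with $\ell=2$ survives (7.2).

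In that case $d=24$ or $d>250$ [HM2]. The 24-dimensional module has an orbit of length 98280, which is divisible by 5. The larger modules violate $2^{d/2}\le|S|$. This completes Step 2.

**Step 3: conclusion.** Put $K=O_{p,q}(H)$ and $A=K/O_p(H)$. By Step 2 and §7.1, $Q'\le K$.

It suffices to show that $Q$ centralizes $A$. For then $A$ is central in $H/O_p(H)$, and Lemma 1 gives $Q'=1$. We may assume $A\ne1$.

Let $N=O^{q'}(K)$. Let $W_1,\dots,W_k$ be the homogeneous components of $W$ for $N$, and let $X_i$ be the image of $N$ on $W_i$.

Since $X_i=O^{q'}(X_i)$ is a $\{p,q\}$-group, (O1) shows that it is primitive on an irreducible submodule $U\le W_i$. By (O5), either $X_i\le\Gamma L_1(U)$, or $\ell=q=3$ and $X_i=SL_2(3)$. In both cases each nonzero vector of $U$ is fixed by exactly one Sylow $q$-subgroup. Hence $U\oplus U$ has an orbit of length divisible by $q$, and so $W_i=U$.

Let $T$ be the group induced by $H$ on $\{W_1,\dots,W_k\}$. If $k>1$, then $T=O^{q'}(T)$ is $q$-concealed, as one sees from supports of vectors. It is also primitive. Otherwise apply Lemma 2 to a nontrivial block system, and encode the colouring by a subset meeting each block in 0, 1 or 2 points.

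The group $A$ embeds in $\prod_iX_i/O_p(X_i)$. So $\hat A=\mathrm{Irr}(A)$ is generated by the cyclic subgroups $\hat A_i=\mathrm{Irr}(X_i/O_p(X_i))$, and $H$ permutes them as it permutes the $W_i$.

*Suppose $X_i\le\Gamma L_1(W_i)$.* Since $O_q(X_i)=1$, the group $O_p(X_i)$ consists of the field multiplications in $X_i$. Counting Sylow subgroups as in (7.2) gives $|O_p(X_i)|>|W_i|^{1/2}$. So this group generates the field.

The stabilizer of $W_i$ therefore acts semilinearly, and it centralizes $X_i/O_p(X_i)$. It follows that $\hat A$ is a quotient of the permutation module $\mathbb Z^k$ for $T$.

If $H$ acts nontrivially on $\hat A$, then $k>1$, and $\hat A$ maps onto the nontrivial simple summand of $\mathbb F_q^k$ given by (O1). By (H), all orbits on that summand have $q'$-length. The same then holds on $\mathbb F_q^k$. Since $q\ge3$, this contradicts Lemma 2.

*Suppose $X_i=SL_2(3)$.* If the $\hat A_i$ coincide, then $|A|=3$ and $Q$ centralizes $A$. Otherwise they are pairwise distinct, because $T$ is primitive.

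Let $\Delta$ be a cycle of length 3 of an element of $T$, and let $w$ have support $\Delta$. The stabilizer $H_w$ contains a Sylow 3-subgroup of $H$. Hence it is transitive on $\Delta$, and $K\cap H_w$ maps onto $A$. For $i\in\Delta$, a generator of $\hat A_i$ has an $H_w$-orbit of length divisible by 3. This contradicts (7.1).

Thus $Q$ centralizes $A$. This proves Proposition 5, and with it Theorem A. ∎
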